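\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\def\NN{{\cal N}}
\def\BB{{\cal B}}
\def\d{\mathrm{d}}
\def\pa{\partial}
\def\Kt{\widetilde{K}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bf RELATIONAL $N$-A-GONLAND.}

\vspace{.1in}

{\LARGE\bf BINARY COLLISIONS RULE OUT HIDDEN CHARGES}

\vspace{.2in}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Anderson interpreted the $SU(3)$ charges of the relational quadrilateral and listed potentials that conserve some of them. Those charges are linear in the momenta. I determine the conserved quantities of every polynomial degree for relational models in which all pairs interact by power laws. The exponents may be any non-integers or any odd integers $\geq -1$, so Newton's law is included. Nothing but the energy is conserved.

This holds for arbitrary masses, in every spatial dimension $d\geq2$, and for all $N\geq4$ (pure shape) or $N\geq 3$ (scaled). It holds at each fixed energy, in every open region of configuration space, and for quantum symmetry operators of any order. It covers the Newtonian $N$-body problem at zero energy and zero angular momentum, the level excluded from the non-integrability theorem of Maciejewski, Przybylska and Combot. For the non-Newtonian exponents above, I also show that pure-shape $N$-a-gonland has a further polynomial conserved quantity exactly when its interaction graph is disconnected.
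\end{abstract}
\end{titlepage}

%=====================================================================
\section{Introduction}
%=====================================================================

Relational particle mechanics (RPM) comes in a scaled version \cite{BB82} and a pure-shape version \cite{B03}. For $N$ particles in the plane, the pure-shape configuration space is Kendall's $\mathbb{CP}^{N-2}$ \cite{Kendall}, or `$N$-a-gonland'. Building on MacFarlane \cite{MacFarlane}, Anderson \cite{Source,QuadI} interpreted the isometry generators for $N=4$ as analogues of isospin and hypercharge. He listed the subgroups that survive when the potential omits given coordinates, and noted that the surviving charges are Dirac observables. The quantum theory is in \cite{QuadII}.

Such a list does not decide which conserved quantities a model has. There may be ones of higher degree, like the Laplace--Runge--Lenz vector. Also, the energy of an RPM is fixed by a constraint, so an observable need only be conserved at that one energy, and there are systems with such invariants \cite{RP}. The present paper settles both possibilities, for all $N$ and for most power-law pair potentials.

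The closest earlier results are as follows.

\noindent 1) With no potential, all polynomial integrals on $\mathbb{CP}^k$ are polynomials in the isometry charges \cite{ST}.

\noindent 2) For the scaled Newtonian problem, the theorems of Bruns and Painlev\'e \cite{Bruns}, and Julliard-Tosel's extension of the former \cite{JT}, exclude new algebraic integrals. They concern quantities that are conserved for all values of the energy and angular momentum. So they do not apply on the RPM constraint surface.

\noindent 3) Following Tsygvintsev \cite{Tsy} and Combot \cite{Combot}, Maciejewski, Przybylska and Combot \cite{MPC} treated single levels of energy and angular momentum. They proved that the planar Newtonian problem has no \emph{complete set} of rational integrals on such a level, provided that the two values are not both zero.

\noindent 4) Bolotin \cite{Bolotin} used singularities of the potential to exclude fixed-energy integrals for two degrees of freedom. Generic metrics have no nontrivial polynomial integrals \cite{KM}, and a shortage of Dirac observables has been argued to be typical \cite{DHKN}. These results do not decide the question for a given RPM with three or more degrees of freedom.

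Theorem 1 below excludes even \emph{one} extra integral at zero angular momentum, at every energy including zero. It is not restricted to the plane, to Newton's exponent or to the scaled theory, and Theorem 2 is its quantum counterpart. My integrals are polynomial in the momenta, with arbitrary smooth and locally defined coefficients. This class neither contains nor is contained in the rational class of \cite{MPC}.

Sec 2 sets up the models and Sec 3 states the theorems. The proof has three steps. Sec 4 extracts two equations that can be continued analytically to any binary collision (\underline{Key 1}). Sec 5 integrates one of them along complex null lines that narrowly miss the collision (\underline{Key 2}). Sec 6 combines the conditions from the different pairs (\underline{Key 3}). Sec 7 treats further potentials and the exceptions.

Ordering by degree in the momenta, and looking for an obstruction in the second equation, is Bruns's method. The finite-type property of conformal Killing tensors is also known \cite{DS,Eastwood}. The new ingredients are the collision test on the null cone and the way in which the pairs are combined.

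%=====================================================================
\section{RPM's in terms of pair quantities}
%=====================================================================

\subsection{Configuration spaces and Hamiltonians}

Take $N$ particles of positive masses in $\mathbb{R}^d$, put $n=N-1$, and let $2\leq d\leq n$. The upper bound loses nothing, since motion at zero angular momentum stays in a subspace of dimension at most $n$. Let $X$ be the $n\times d$ matrix whose rows are mass-weighted Jacobi vectors, and let $P$ be its conjugate momentum. A dot denotes the Euclidean product of vectors or matrices, extended \emph{bilinearly} to complex ones. The linear constraints are
\begin{equation}
X^TP \mbox{ is symmetric}, \qquad X\cdot P=0 \ \mbox{ (pure shape only)}.
\label{lin}
\end{equation}
To treat both theories together, set $\rho^2=X\cdot X$, $\sigma=1$ for pure shape, and $\rho=1$, $\sigma=0$ for the scaled theory. The energy constraint is then
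\begin{equation}
H:=T+V=E, \qquad T=\rho^2\,P\cdot P/2 .
\end{equation}

Let $M$ be the quotient of $\{\mbox{rank}\,X\geq d-1\}$ by $SO(d)$, and also by dilations for pure shape. The action is free and proper, so $M$ is a connected real-analytic Riemannian manifold, of dimension $nd-d(d-1)/2-\sigma$. \emph{I assume $N\geq4$ for pure shape}, so that $\dim M\geq3$ in all cases.

Functions on $T^*M$ are the functions on (\ref{lin}) that are invariant under rotations and, for pure shape, under $(X,P)\mapsto(\lambda X,P/\lambda)$. Their Poisson brackets can be computed from invariant extensions in $(X,P)$.

\subsection{Pair quantities and potentials}

For each pair $e=\{I,J\}$ there is a unit vector $a_e\in\mathbb{R}^n$ such that $X_e:=a_e^TX$ is the separation vector of the pair times the square root of its reduced mass. With $P_e:=a_e^TP$, define
\begin{equation}
s_e=\frac{X_e\cdot X_e}{\rho^2},\qquad b_e=X_e\cdot P_e,\qquad Q_e=\rho^2\,P_e\cdot P_e,\qquad \Lambda_e=s_eQ_e-b_e^2 .
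\end{equation}
These are functions on $T^*M$. They are the pair's partial moment of inertia, its partial dilation, twice its kinetic energy, and its squared angular momentum.

Mutual distances determine the Gram matrix $XX^T$, so the $n(n+1)/2$ matrices $a_ea_e^T$ are a basis of the symmetric $n\times n$ matrices. Hence the $Q_e$ span the quantities $Q_A=\rho^2P\cdot AP$ with $A$ symmetric. The Hamiltonian flow of $Q_A$ is
\begin{equation}
\d X/\d\tau=2\rho^2AP,\qquad \d P/\d\tau=-2\sigma\,(P\cdot AP)\,X .
\label{Qflow}
\end{equation}

The potentials that I consider are
\begin{equation}
V=\sum_e c_e\,s_e^{\alpha_e/2}+W ,
\label{V}
\end{equation}
where $c_e$ and $\alpha_e$ are real constants and $W$ is any real-analytic function on all of $M$. For instance, $W$ may be of harmonic oscillator (HO) type. Taking $\alpha_e=-1$, $W=0$ and suitable $c_e$ gives Newton's or Coulomb's potential in the scaled case. In the pure-shape case it gives the shape potential of \cite{BKM}.

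Let $M_0\subset M$ be the collision-free part. It is connected, because collisions have codimension $d\geq2$. A {\it simple $e$-collision} is a point of $M$ at which $X_e=0$ and no other pair coincides. These exist for every $e$, since $N-1$ distinct points can span $d-1$ dimensions.

\subsection{$N$-a-gonland's charges}\label{charges}

For $d=2$, combine the two columns of $X$ and of $P$ into $z=X^1+iX^2$ and $v=P^1+iP^2$. A Hermitian matrix $h$ gives the charge $\mbox{Im}(z^{\dagger}hv)$, which generates $z\mapsto e^{i\theta h}z$. The choice $h=a_ea_e^T$ gives the pair angular momentum $J_e$, with $J_e^2=\Lambda_e$. The brackets
\begin{equation}
\{J_e,J_f\}=(a_e\cdot a_f)(X_e\cdot P_f-X_f\cdot P_e)
\end{equation}
are relative dilational momenta, of the kind found in \cite{Smith,Source}. Commutators of symmetric matrices span the antisymmetric ones, so the $J_e$ and their brackets span $u(n)$. The charge with $h=1$ vanishes by (\ref{lin}). Quadrilateralland's octet thus consists of six pair angular momenta subject to one relation, together with three dilational momenta.

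%=====================================================================
\section{Dirac observables: statement of the results}
%=====================================================================

Let $U\subset M_0$ be open and connected, and fix $E\in\mathbb{R}$. Functions on $T^*U$ are {\bf Kucha\v{r} observables} \cite{Kuchar,Source}.

\medskip

\noindent A {\bf polynomial Dirac observable} on $U$ is a function $F$ on $T^*U$, polynomial in the momenta with smooth coefficients, such that $\{F,H\}=0$ on the surface $H=E$. Here I take $V<E$ on $U$.

\medskip

\noindent A {\bf symmetry operator} on $U$ is a differential operator $O$ with smooth coefficients such that $(\widehat H-E)O=O'(\widehat H-E)$ for some differential operator $O'$ (compare \cite{Eastwood}). Here $\widehat H=-\Delta/2+V$, and $\Delta$ is the Laplacian of $M$.

\medskip

\noindent An {\bf admissible exponent} is a real number that is either not an integer or is one of $-1,1,3,5,\dots$

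\medskip

\noindent{\bf Theorem 1}. {\it In (\ref{V}), let every $c_e$ be nonzero and every $\alpha_e$ be admissible. Then, for every $E$ and $U$, each polynomial Dirac observable is constant on $H=E$.}

\medskip

\noindent{\bf Theorem 2}. {\it Under the same hypotheses, each symmetry operator has the form $\mbox{\rm const}+S(\widehat H-E)$, with $S$ a differential operator.}

\medskip

\noindent Note 1) For quadrilateralland, it follows that no polynomial in the $SU(3)$ charges can be turned into a nontrivial conserved quantity by adding lower-order terms.

\noindent Note 2) Geometrically, the only local Killing tensors of the Jacobi metric $2(E-V)\d s^2$ are constant multiples of its symmetric powers.

\noindent Note 3) Conformal operator ordering adds a multiple of the Ricci scalar of $M$ to $W$. Quantizing before reducing also just changes $W$, after conjugation by the square root of the orbit volume. Theorem 2 covers both choices.

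\noindent Note 4) Some restriction on the momentum dependence is necessary, since any flow has smooth local integrals away from its fixed points.

%=====================================================================
\section{\underline{Key 1}: the two leading equations}
%=====================================================================

\subsection{Null states}

Complexify $M$ near its real points. A {\it null state} is a complex solution of (\ref{lin}) with $P\neq0$ and $P\cdot P=0$. Let $\NN$ be the set of null states, and write $\approx$ for equality on $\NN$.

Since $\dim M\geq3$, the quadratic form $T$ is irreducible, and $\NN$ is a connected complex manifold over any small ball. A homogeneous polynomial in the momenta is $\approx0$ exactly when it is divisible by $T$, that is, when its trace-free part vanishes. It is enough to check this on a nonempty open subset of $\NN$.

Put $\dot f=\{f,T\}$. By (\ref{Qflow}), this flow moves null states along straight lines with $\rho$ and $P$ fixed, and
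\begin{equation}
\dot s_e\approx2b_e,\qquad \dot b_e\approx Q_e,\qquad \dot Q_e\approx0,\qquad \dot\Lambda_e\approx 0 .
\label{null}
\end{equation}
The flows of the $Q_A$ and of the $\Lambda_e$ also preserve $\NN$.

\subsection{Analytic continuation}

I use Theorem 1.1 of \cite{DS}. It concerns trace-free conformal Killing tensors of valence $k$, that is, trace-free homogeneous polynomials $f$ of degree $k$ in the momenta with $\dot f\approx0$. On a connected Riemannian manifold of dimension $\geq3$, such a tensor vanishes identically if its derivatives up to a certain order $\ell=\ell(k)$ vanish at one point.

\medskip

\noindent{\bf Lemma 1}. {\it Let $f$ be a smooth trace-free symmetric tensor with $\dot f\approx u$, where $u$ is analytic. Then $f$ is analytic. It continues analytically, as a solution, along any path along which $u$ does. The path may lie in $M$ or in a sufficiently small complex ball about a point of $M$.}

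\medskip

\noindent{\bf Proof}. By the quoted theorem, flat space has no nonzero trace-free conformal Killing tensor whose components are homogeneous polynomials of degree $\ell+1$. This says that, after differentiating the equation $\ell$ times, the linear map acting on the derivatives of $f$ of order $\ell+1$ is injective. It therefore has a holomorphic left inverse near each real point.

So the vector $Y$ of derivatives of $f$ of order $\leq\ell$ obeys a system $\pa_jY=C_jY+D_j$. The $C_j$ are holomorphic and depend only on the metric, and the $D_j$ are holomorphic wherever $u$ is. Integrate this linear system along the rays of a ball on which $C_j$ and $D_j$ are holomorphic. The result is holomorphic on the whole ball and agrees with $Y$ near the centre. A chain of such balls gives the continuation, and the equation persists by the identity theorem. \qed

\subsection{The classical equations}

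On the sphere $T=E-V$, expand $F$ in spherical harmonics. This changes $F$ by a multiple of $H-E$ and puts it in the form $F_m+F_{m-1}+\dots+F_0$, with $F_j$ trace-free and homogeneous of degree $j$. The same expansion shows that a polynomial vanishing on the sphere is divisible by $H-E$. Hence $\{F,H\}=(G_{m-1}+\dots+G_0)(H-E)$, with $G_j$ homogeneous of degree $j$.

If $m=0$ this gives $\d F_0=0$, as required. For $m\geq1$, write $K=F_m$, $\Kt=F_{m-2}$ (zero if $m=1$) and $G=G_{m-1}$. The terms of degree $m+1$ and $m-1$ give
\begin{equation}
\{K,T\}=GT,\qquad\quad \{\Kt,T\}+\{K,V\}-GV\approx R ,
\label{lead}
\end{equation}
with $R=-EG$.

\subsection{The quantum equations}

Write operators as symmetric tensors contracted with powers of $-i\nabla$. By descending induction on the order, subtracting some $S(\widehat H-E)$ from $O$ makes all its coefficients $F_m,\dots,F_0$ trace-free. Then $[O,\widehat H]=i\widehat G(\widehat H-E)$, where $\widehat G$ has order $\leq m-1$ and coefficients $G_j$. If $m=0$, then $F_0$ is constant. Otherwise, orders $m+1$, $m$ and $m-1$ give
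\begin{align}
\{F_m,T\}&=G_{m-1}T,\nonumber\\
\{F_{m-1},T\}&=G_{m-2}T+R_1,\\
\{F_{m-2},T\}+\{F_m,V\}&=G_{m-3}T+G_{m-1}(V-E)+R_2 .\nonumber
\end{align}
Here $R_1$ is a linear differential expression in $F_m$ and $G_{m-1}$, and $R_2$ is one in these together with $F_{m-1}$ and $G_{m-2}$. Their coefficients involve only the metric. This is because $[O,V]$ and $\widehat GV$ have order at most $m-1$, and their leading terms are displayed. So (\ref{lead}) holds again, now with $R=R_2-EG$.

\subsection{What remains to be proved}

In both cases, Lemma 1 gives the following.

\noindent i) $K$, $G$ and $R$ continue along every path in $M$, \emph{including through collisions}, because their equations do not contain $V$.

\noindent ii) $\Kt$ continues along every path, real or locally complex, that avoids the sets $s_e=0$.

\noindent Theorems 1 and 2 follow by descending induction on $m$ once (\ref{lead}), i) and ii) are shown to force $K=0$. As $K$ is analytic, it suffices to show this near one point $q_0\in U$, which I choose to have rank $X=d$.

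Define $\delta f=\{f,K\}$. Since $\delta T=-GT$, this derivation is tangent to $\NN$. The Jacobi identity gives $\{\delta f,T\}=\delta\dot f+\{f,GT\}$, so
\begin{equation}
\{\delta f,T\}\approx\delta\dot f+G\dot f .
\label{comm}
\end{equation}
In particular, $\delta Q_e$ and $\delta\Lambda_e$ are constant along null lines. The second equation of (\ref{lead}) now reads
\begin{equation}
\{\Kt,T\}\approx\delta V+GV+R .
\label{second}
\end{equation}

%=====================================================================
\section{\underline{Key 2}: the collision test}
%=====================================================================

Fix a pair $e$ with $c_e\neq0$, and drop its label from $a,c,\alpha,s,b,Q$ and $\Lambda$. Join $q_0$ to a simple $e$-collision $q_*$ by a path that otherwise lies in $M_0$, and continue all the tensors along it. Take a small complex ball $\BB$ about $q_*$ on which $K$, $G$, $R$ and $V_{\rm reg}:=V-cs^{\alpha/2}$ are holomorphic. Then $\Kt$ continues along all paths in $\BB\setminus\{s=0\}$.

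\subsection{Null lines that narrowly miss the collision}\label{lines}

Let $X'$ and $P'$ be the parts of $X$ and $P$ orthogonal to $a$. At $q_*$, $X_e=0$ and $X'$ is real, of rank $\geq d-1$. Define a {\it base state} over $q_*$ by $P_e=p_*$ and $P'=iZ$. Here $p_*$ is a real unit vector, and $Z$ is a real unit matrix orthogonal to $a$ such that $(X',Z)$ obeys (\ref{lin}). This state is null.

For pure shape, such a $Z$ exists because the collision set has dimension $\dim M-d\geq2$. For the scaled theory, take $Z=X'/|X'|$, and take $p_*$ outside the row space of $X'$ if that space is not all of $\mathbb{R}^d$. The scaled base state then has rank $P=d$.

The equations defining $\NN$ have $P'$-gradients $X'\omega$ (for $\omega$ antisymmetric), $X'$ (pure shape only) and $2iZ$. These three types are mutually orthogonal, and $X'\omega\neq0$ for $\omega\neq0$. So the gradients are independent. By the implicit function theorem, $\NN$ has holomorphic coordinates $(X_e,P_e,y)$ near the base state, where $y$ consists of $X'$ and some components of $P'$.

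Choose a real unit vector $\nu_*\perp p_*$. For complex $(\nu,p,y)$ near $(\nu_*,p_*,y_*)$ with $\nu\cdot\nu=1$ and $\nu\cdot p=0$, let $\gamma(\eta,t)$ be the null line that starts at $t=0$ from
\begin{equation}
(X_e,P_e,y)=(\eta\nu,\,p,\,y).
\end{equation}
Thus $\eta$ is an impact parameter. By (\ref{null}), along this line
\begin{equation}
b=Qt,\qquad \Lambda=\eta^2\,p\cdot p,\qquad s=(\Lambda+Q^2t^2)/Q ,
\end{equation}
where $Q$ and $p\cdot p$ are close to positive real numbers. So Re$\,s>0$ for small real $(\eta,t)\neq(0,0)$.

As all the parameters vary over complex values, the starting points cover an open subset of the hypersurface $b=0$ in $\NN$. Since $\dot b\neq0$, the lines cover an open subset of $\NN$.

\medskip

\noindent{\bf Proposition} (collision test). {\it Let $\alpha$ be admissible. Then, over $\BB$:

\noindent a) $\delta Q\approx0$;

\noindent b) if $\alpha\neq-1$, then $\delta\Lambda\approx0$;

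\noindent c) if $\alpha=-1$, then $\delta\Lambda=O(\eta^2)$ on each family $\gamma(\eta,0)$.}

\medskip

\noindent The next two subsections prove this.

\subsection{Integration past the collision}\label{past}

Put
\begin{equation}
\psi=Q^{-\alpha/2-1}I(b,\Lambda),\qquad I(b,\Lambda)=\int_0^b(\beta^2+\Lambda)^{\alpha/2}\,\d\beta .
\end{equation}
This is holomorphic near each of the lines with $\eta>0$, and $\dot\psi\approx s^{\alpha/2}$ by (\ref{null}). Continuation may have multiplied the branch of $s^{\alpha/2}$ by a nonzero constant, which I absorb into $c$. Then (\ref{comm}) and (\ref{second}) give
\begin{equation}
\{\Kt-c\,\delta\psi,\,T\}\approx\delta V_{\rm reg}+GV_{\rm reg}+R .
\label{exact}
\end{equation}
The right-hand side is holomorphic over all of $\BB$.

For small $\eta_0$ and $t_0$, the set $\{0\leq\eta\leq\eta_0,\ |t|\leq t_0\}\setminus\{(0,0)\}$ is simply connected, and its image under $\gamma$ lies over $\BB\setminus\{s=0\}$. So $\Kt$ continues over it as a single-valued function. In particular, $\Kt(\gamma(\eta,\pm t_0))$ extends holomorphically to $\eta=0$. Integrating (\ref{exact}) from $-t_0$ to $t_0$ therefore shows that
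\begin{equation}
\big[\delta\psi\big]_{t=-t_0}^{t=t_0}\ \mbox{ extends holomorphically from $\eta>0$ to $\eta=0$.}
\label{hol}
\end{equation}

To evaluate this, write $I=\Lambda^{(\alpha+1)/2}\int_0^{b/\sqrt\Lambda}(1+x^2)^{\alpha/2}\d x$. For large $x$, integrate the series $\sum_j\binom{\alpha/2}{j}x^{\alpha-2j}$ term by term. For $b$ near a fixed positive number, the result is $I=\Theta(\Lambda)+I_{\rm reg}(b,\Lambda)$, where $I_{\rm reg}$ is holomorphic at $\Lambda=0$ and
\begin{equation}
\Theta=\left\{
\begin{array}{lll}
\kappa\,\Lambda^{(\alpha+1)/2}, & \kappa=\dfrac{\sqrt\pi\,\Gamma(-(\alpha+1)/2)}{2\,\Gamma(-\alpha/2)}, & \alpha\notin\{-1,1,3,\dots\},\\[3mm]
\kappa\,\Lambda^{(\alpha+1)/2}\log\Lambda, & \kappa=-\dfrac12\dbinom{\alpha/2}{(\alpha+1)/2}, & \alpha\in\{-1,1,3,\dots\}.
\end{array}\right.
\label{Theta}
\end{equation}
In the first line, $\kappa$ is the constant of integration. It is meromorphic in $\alpha$ and equals the beta integral $\int_0^\infty(1+x^2)^{\alpha/2}\d x$ for $\alpha<-1$, which fixes its value. In the second line, the logarithm comes from the $x^{-1}$ term. Thus $\kappa\neq0$ unless $\alpha\in\{0,2,4,\dots\}$.

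Now $I$ is odd in $b$, while $\delta Q$ and $\delta\Lambda$ are constant along the line. So the singular contributions from the two ends add, and (\ref{hol}) says that $\delta(Q^{-\alpha/2-1}\Theta)$ is holomorphic at $\eta=0$. Define
\begin{equation}
\Omega=(\alpha+1)\,Q\,\delta\Lambda-(\alpha+2)\,\Lambda\,\delta Q ,
\end{equation}
which is holomorphic over $\BB$. In the two cases of (\ref{Theta}) respectively,
\begin{equation}
\delta(Q^{-\alpha/2-1}\Theta)=\frac{\kappa}{2}\,Q^{-\alpha/2-2}\Lambda^{(\alpha-1)/2}\times
\left\{\begin{array}{l}\Omega,\\ \Omega\log\Lambda+2Q\,\delta\Lambda .\end{array}\right.
\label{sing}
\end{equation}
Recall that $\Lambda$ is a constant times $\eta^2$. A nonzero meromorphic function times a non-integer power of $\eta$, or times $\log\eta$, is not meromorphic at $\eta=0$. For admissible $\alpha$, $\Omega$ must therefore vanish on every line $\gamma$. Hence
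\begin{equation}
\Omega\approx0 \ \mbox{ over } \BB .
\label{Omega}
\end{equation}

For $\alpha=-1$, this says that $\delta Q\approx0$. What is then left of (\ref{sing}) says that $\delta\Lambda/\Lambda$ is holomorphic at $\eta=0$. This proves a) and c) in the Newtonian case.

\subsection{Separating the two terms for $\alpha\neq-1,-2$}\label{sep}

Let $\Pi$ be the plane with orthonormal basis $\nu$, $p/\sqrt{p\cdot p}$. Consider null states with $X_e,P_e\in\Pi$. Let $r_\theta$ rotate $X_e$ and $P_e$ within $\Pi$ through the real angle $\theta$, leaving $X'$ and $P'$ fixed. Let $\phi_\tau$ be the flow (\ref{Qflow}) of $Q$.

Both maps preserve this set of states, and they commute. They also preserve $Q$ and the angular momentum $J$ of the pair in $\Pi$. On these states, the Hamiltonian vector field of $\Lambda=J^2$ is $2J\pa_\theta$. Define
\begin{equation}
k(\theta,\tau,\eta)=K\big(r_\theta\,\phi_\tau\,\gamma(\eta,0)\big)=\sum_{j\geq0}k_j(\theta,\tau)\,\eta^j .
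\end{equation}
For small $\tau$ and $\eta$, the vector $X_e$ is small, so the configuration stays in $\BB$ for all $\theta$. Since $K$ is polynomial in the momenta, $k$ is analytic, and it is $2\pi$-periodic in $\theta$. With $J=\eta\sqrt{p\cdot p}$, equation (\ref{Omega}) becomes
\begin{equation}
\pa_\theta k=\eta\,\mu(\eta)\,\pa_\tau k,\qquad \mu=\frac{(\alpha+2)\sqrt{p\cdot p}}{2(\alpha+1)Q},\qquad \mu(0)\neq0 .
\end{equation}

Suppose that $k_0,\dots,k_{j-1}$ are constants. Order $\eta^j$ gives $\pa_\theta k_j=0$. Order $\eta^{j+1}$ gives $\pa_\theta k_{j+1}=\mu(0)\pa_\tau k_j$, and averaging this over $\theta$ gives $\pa_\tau k_j=0$. By induction, every $k_j$ is constant. So $\delta\Lambda$ and $\delta Q$ vanish on all the lines $\gamma$, and hence on $\NN$ over $\BB$. This completes the proof of the Proposition. \qed

%=====================================================================
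\section{\underline{Key 3}: combining the pairs}
%=====================================================================

Each relation $\{K,Q_e\}\approx0$ is an analytic tensor equation, so it can be carried back along its path to $q_0$. As all pairs interact, it follows that
\begin{equation}
\{K,Q_A\}\approx0\quad\mbox{for every complex symmetric } A .
\label{allA}
\end{equation}
This holds near $q_0$, and therefore also for every continuation of $K$. The zero angular momentum constraint now enters through the following fact.

\medskip

\noindent{\bf Lemma 2}. {\it a) If $P$ has rank $d$, then $X^TP$ is symmetric if and only if $X=AP$ for some symmetric $A$.

\noindent b) Over each real $X$ of rank $d$, there is a null state whose $P$ has rank $d$.}

\medskip

\noindent{\bf Proof}. a) `If' is clear. For the converse, let $P^+$ be a left inverse of $P$, and take
$$A=XP^++(XP^+)^T-(P^+)^T(P^TX)P^+ .$$

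b) By the singular value decomposition, assume that $X$ is diagonal. The real matrices whose top $d\times d$ block is diagonal all obey the first of (\ref{lin}). They form a space of dimension $d+(n-d)d$, which is at least 2, and at least 3 for pure shape. In this space choose $P_1\perp X$ with no zero diagonal entry. Then choose $P_2\perp P_1$ of the same length, with $P_2\perp X$ as well for pure shape. Now $P_1+iP_2$ is null and has an invertible top block. \qed

\subsection{Pure-shape case}

Take a null state near $q_0$ with rank $P=d$, and choose $A$ with $AP=X$. At this state, (\ref{Qflow}) is
$$\d X/\d\tau=2\rho^2X,\qquad \d P/\d\tau=-2(P\cdot X)X=0 .$$
Dilation invariance and homogeneity give $K(\lambda X,P)=K(X,\lambda P)=\lambda^mK(X,P)$. So (\ref{allA}) becomes
\begin{equation}
2\rho^2\,m\,K=0 .
\end{equation}
By Lemma 2b), these states form a nonempty open subset of $\NN$. Hence $K\approx0$, and $K=0$ since it is trace-free. This proves Theorems 1 and 2 for pure shape.

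\subsection{Scaled case}

Here (\ref{Qflow}) is $\d X/\d\tau=2AP$, $\d P/\d\tau=0$. By Lemma 2a), near a state with rank $P=d$, the set $\NN$ is open in a vector bundle over the quadric $P\cdot P=0$, with fibres $\{AP\}$. So (\ref{allA}) says that locally $K\approx f(P)$, with $f$ holomorphic on the quadric.

Let $g$ be the gradient of a local extension of $f$, and put $g_e=a_e^Tg$. Then
\begin{equation}
\delta\Lambda_e\approx2\,g_e\cdot(Q_eX_e-b_eP_e) .
\label{dL}
\end{equation}
Note also that on each fibre the map $X=AP\mapsto X_e=(Aa_e)^TP$ is onto $\mathbb{C}^d$.

\medskip

\noindent{\bf Step 1: $\delta\Lambda_e\approx0$ for every pair}. For $\alpha_e\neq-1$, this is part b) of the Proposition. For $\alpha_e=-1$, work near the base state of Sec \ref{lines}, which has rank $P=d$. On $\gamma(\eta,0)$, (\ref{dL}) equals $2\eta\,Q_e\,g_e\cdot\nu$. Part c) then forces $g_e\cdot\nu=0$ at $\eta=0$. The allowed $\nu$ span $P_e^\perp$, so $g_e$ is parallel to $P_e$ at all nearby null states with $X_e=0$.

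By the surjectivity just noted, every nearby $P$ on the quadric occurs at such a state. Since $g$ depends only on $P$, (\ref{dL}) vanishes on an open set. So $\delta\Lambda_e\approx0$, and this relation too carries back to $q_0$.

\medskip

\noindent{\bf Step 2: $K=0$}. Work near a null state over $q_0$ with rank $P=d$. The quadric is irreducible, so I may assume that every $Q_e$ is nonzero, and that $P_e$ and $P_{e'}$ are independent for distinct pairs sharing a particle. Indeed, each of these conditions holds somewhere on the quadric: take $P$ with first two columns $u_1$ and $iu_2$ and the rest zero, where $u_1=a_e$ and $u_2$ form an orthonormal basis of span$(a_e,a_{e'})$.

At fixed $P$, the vector $X_e$ ranges over an open set. So Step 1 and (\ref{dL}) give $g_e=\lambda_eP_e$ for some scalars $\lambda_e$. For the three pairs formed from any three particles, each $a_e$ is a combination of the other two with nonzero coefficients. Independence then makes the three $\lambda_e$ equal. Thus all the $\lambda_e$ have one value $\lambda$, and $g=\lambda P$. Euler's identity gives
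\begin{equation}
mf=g\cdot P=\lambda\,P\cdot P=0 .
\end{equation}
So $K=0$, which completes the proofs of Theorems 1 and 2. \qed

%=====================================================================
\section{Conserved quantities for further potentials}
%=====================================================================

\subsection{Negative even exponents and incomplete interaction graphs}

Say that $U$ {\it surrounds} $e$ if it contains all the collision-free points in some neighbourhood of a simple $e$-collision. For $\alpha_e<0$ and $c_e<0$, such points are classically allowed at every energy. Call a pair {\it testable} if $c_e\neq0$ and one of the following holds:

\noindent i) $\alpha_e$ is admissible;

\noindent ii) $\alpha_e$ is a negative even integer, and either $d\geq3$ or $U$ surrounds $e$.

\noindent The {\it interaction graph} has the particles as its vertices and the pairs with $c_e\neq0$ as its edges.

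\medskip

\noindent{\bf Theorem 3}. {\it a) The conclusions of Theorems 1 and 2 hold if every pair is testable and no $\alpha_e$ equals $-2$.

\noindent b) In pure-shape $N$-a-gonland ($d=2$, $N\geq4$), let every edge be testable, with $\alpha_e\neq-1$. The value $-2$ is allowed. If the interaction graph is connected, those conclusions hold. If it is disconnected and $W=0$, a nonzero $su(n)$ charge is conserved.}

\medskip

\noindent{\bf Proof}. I first extend (\ref{Omega}) to case ii). Consider the full rectangle $|\eta|\leq\eta_0$, $|t|\leq t_0$, and the loop in $\BB\setminus\{s=0\}$ traced out by its boundary.

If $d\geq3$, this loop is contractible: first add to $X_e$ a small real multiple of a unit vector orthogonal to $\nu$ and $p$, and then shrink the rectangle. If $U$ surrounds $e$, take the path to $q_*$ within $U$. Deforming $\nu$, $p$ and $X'$ to their real base values then turns the loop into one in $U$, where $\Kt$ is single-valued.

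In either case, $\Kt$ has a single-valued continuation over the punctured rectangle. The argument of Sec \ref{past} then shows that $|\eta|^{\alpha-1}\Omega$ is given by one holomorphic function for both signs of $\eta$. Since $\alpha-1$ is odd, $\Omega\approx0$.

a) Sec \ref{sep} applies to $\alpha=-4,-6,\dots$, and Sec 6 is unchanged.

b) Every edge has $\delta\Lambda_e\approx0$. This follows directly from (\ref{Omega}) if $\alpha_e=-2$, and from Sec \ref{sep} otherwise. So $\{K,J_e\}\approx0$, and $K|_{\NN}$ is annihilated by the Lie algebra that these charges generate.

For two edges sharing a particle, $a_e$ and $a_{e'}$ are neither parallel nor orthogonal. Their two charges therefore generate the $u(2)$ of span$(a_e,a_{e'})$, which contains the charge of the third side of the triangle. A connected graph thus generates every $J_e$, and so all of $u(n)$ by Sec \ref{charges}.

Complexify, treating $z,w=X^1\pm iX^2$ and $v,v'=P^1\pm iP^2$ as independent. A matrix $h\in gl(n,\mathbb{C})$ acts as $h$ on $z,v$ and as $-h^T$ on $w,v'$. Null states obey
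$$w\cdot v=z\cdot v'=v\cdot v'=0,\qquad w\cdot z\neq0 .$$
Generically $v$ and $v'$ are nonzero. There are then vectors $\xi$ and $\zeta$ with $\xi\cdot v=\zeta\cdot v'=1$ and $\xi\cdot z=\zeta\cdot w=0$. At this state, $h=v\xi^T-\zeta v'^T$ acts as $P\cdot\pa/\pa P$. Hence $mK\approx0$, and so $K=0$.

Finally, let the graph be disconnected and $W=0$. If it has no edges, all the charges are conserved. Otherwise, rotating a component with an edge about its own centre of mass preserves $T$ and $V$. This is a nontrivial isometry of shape space, so that component's internal angular momentum is a nonzero conserved charge. \qed

\subsection{HO-type potentials and other exceptions}

Some exponents have to be excluded. Take $W=0$ and a common exponent $\alpha$.

\noindent 1) For $\alpha=0$ the potential is constant, and $N$-a-gonland keeps all of $su(n)$.

\noindent 2) For $\alpha=2$, $V=X\cdot AX/\rho^2$ with $A=\sum_ec_ea_ea_e^T$. Rotating a single normal mode of $A$ preserves $H$, so each mode's squared angular momentum is conserved. In quadrilateralland, a $U(1)\times U(1)$ therefore survives for \emph{every} choice of springs, even when $V$ depends on all four coordinates of a given chart. Inspecting coordinates thus cannot establish that charges are absent. These pure-shape models are reductions of the degenerate Neumann system; see e.g.\ \cite{Neumann} for its integrals.

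\noindent 3) For $\alpha=-2$ in the scaled theory, Jacobi's quantity $(X\cdot X)H-(X\cdot P)^2/2$ is conserved. So this exponent cannot be included in Theorem 3a).

%=====================================================================
\section{Conclusion}
%=====================================================================

\subsection{Contents summary}

The leading part of a conserved quantity is a conformal Killing tensor, and it extends through binary collisions (\underline{Key 1}). The next term can exist only if this tensor commutes, on null states, with the kinetic energy of each colliding pair (\underline{Key 2}). At zero total angular momentum, these kinetic energies generate a rescaling of the configuration. For pure shape this already forces the tensor to vanish, and in the scaled theory the pair angular momenta finish the argument (\underline{Key 3}).

For the potentials covered, the analysis in \cite{Source} of linear charges for four particles is thereby replaced by a complete answer for all degrees and particle numbers. As regards the Problem of Observables, no nontrivial Kucha\v{r} observable that is polynomial in the momenta is a Dirac observable for these models, even weakly. At the quantum level, no differential operator supplies an analogue of isospin or hypercharge.

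\subsection{Outline of remaining questions}

I have not treated the exponents $4,6,\dots$ or $-3,-5,\dots$, for which the collision test gives no identity at this order. Nor have I treated $\alpha=-2$ for pure shape in $d\geq3$. Pure-shape triangleland lies outside the method because Lemma 1 fails in dimension two, and the one-dimensional models have no impact parameter. Observables that are rational or transcendental in the momenta are not excluded. In particular, the zero-energy, zero-angular-momentum case of \cite{MPC} is settled here only for integrals that are polynomial in the momenta.

\end{document}
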